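\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\val}{val}

\title{Hasse principle for quartic del Pezzo surfaces\\ via twists by id\`eles}
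\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of a theorem of Morgan and Skorobogatov: if Jacobians of
genus 2 curves have finite 2-primary Tate--Shafarevich groups, then the Hasse
principle holds for quartic del Pezzo surfaces whose characteristic polynomial
is irreducible, and for those with split characteristic polynomial and trivial
Brauer group. One argument, based on first descent and class field theory,
covers all cases.
\end{abstract}

{\small\tableofcontents}

\section*{Introduction}

A quartic del Pezzo surface over a number field $k$ is a smooth complete
intersection $\Phi_1=\Phi_2=0$ of two quadrics in $\PP^4_k$. Such a surface can
violate the Hasse principle, and a conjecture of Colliot-Th\'el\`ene and Sansuc
predicts that the Brauer group is always responsible. For surfaces with a pencil
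of conics this is known \cite{Sal88}.

For the other surfaces the main tool is a method of Swinnerton-Dyer
\cite{SD95,CSS98}. One looks for an everywhere locally soluble 2-covering of an
abelian variety which maps to the surface, and for which the Selmer group is so
small that finiteness of the Tate--Shafarevich group forces a rational point.
Wittenberg \cite{Wit07} treated most quartic del Pezzo surfaces in this way,
assuming also Schinzel's Hypothesis (H). Morgan and Skorobogatov \cite{MS}
dispensed with (H) in the following two cases. We take $\Phi_2$ non-degenerate,
so that the \emph{characteristic polynomial} $\det(\Phi_1-x\Phi_2)$ has degree 5.

\begin{thmA}[Morgan--Skorobogatov]
Let $k$ be a number field, and suppose that $\Sha(J)[2^\infty]$ is finite
whenever $J$ is the Jacobian of a genus $2$ curve over a finite extension of
$k$. Let $X$ be a quartic del Pezzo surface over $k$ with characteristic
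polynomial $P$. If $P$ is irreducible, or if $P$ splits completely and
$\Br(k)\to\Br(X)$ is onto, then $X$ satisfies the Hasse principle.
\end{thmA}

By \cite[\S3.5.2]{Wit07}, the same hypothesis then gives the Hasse principle for
smooth intersections of two quadrics in $\PP^n_k$, $n\geq5$. Two recent preprints
contain related results. Wei \cite{Wei26} treats $n=6$ unconditionally.
Colliot-Th\'el\`ene and Skorobogatov \cite{CS26} treat certain families of
quartic del Pezzo surfaces over $\mathbb Q$, using newly announced cases of the
Birch and Swinnerton-Dyer conjecture. We know of no earlier proof of Theorem A
other than that of \cite{MS}.

That proof fibres a threefold stably birational to $X$ into Kummer surfaces and
applies the fibration theorems of Harpaz and Wittenberg \cite{HW16}. It then
branches according to the Galois group of $P$. The split and cyclic cases rest
on the main theorem of Harpaz \cite{Har19}, which is proved by a second descent.
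The other cases extend \cite{HS16} and use a parity theorem involving root
numbers, and the dihedral case needs a second descent of its own.

The purpose of this paper is to prove Theorem A without any of these
ingredients. From \cite{MS} we keep the curves $y^2=a(x-b)P(x)$, and the idea of
choosing $b$ in an extension of odd degree so that the curve has nodal reduction
at primes with prescribed Frobenius elements. The simplification comes from three
observations.

First, we let the twisting parameter $a$ be an id\`ele, so that the local
conditions defining the Selmer group can be changed one at a time. At the end,
one extra prime turns the id\`ele into a field element, and adds only the classes
of rational 2-torsion points to the Selmer group. This puts the split and
irreducible cases on the same footing.

Second, an unwanted Selmer class can always be exploited by going up and then
down. An unramified twist at a nodal prime raises the Selmer rank by one, and
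then one of the two ramified twists at a suitable split prime lowers it by at
least two. No knowledge of the parity of the rank is needed.

Third, a point on the Jacobian gives an explicit line on a quadric threefold
which does not depend on $a$. The reciprocity law for this quadric is used twice:
to construct $b$, and to control the twist at a nodal prime.

Several of the tools have earlier sources. Selmer groups attached to collections
of local characters were used by Klagsbrun, Mazur and Rubin \cite{KMR14}.
Comparing Selmer groups by duality, and twisting at primes with no local
2-torsion, go back to \cite{MR10}. Nodal primes are central to
\cite{SSD05,Har19}, and versions of the local Lemmas \ref{good} and \ref{nodal}
appear in \cite{Har19,MS} and \cite[\S2]{KM25}. Lemma \ref{recip} plays the part
of the quadratic form of Poonen and Rains \cite{PR12}; for the link between
Jacobians and linear spaces on quadrics see \cite{Wan18}. The construction of $b$
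is Salberger's device \cite{Sal88}, carried out by hand. Creutz and Viray
\cite{CV23} applied the resulting fibration theorem to lines on the quadrics
through $X$.

Section \ref{S1} fixes notation and recalls standard facts. Section \ref{S2}
relates $X$ to curves of genus 2 and contains the local computations. In Section
\ref{S3} we construct $b$ and deduce Theorem A from an unconditional statement
about Selmer groups, Theorem \ref{selmer}, which is proved in Section \ref{S4}.

\section{Preliminaries}\label{S1}

\subsection{Algebraic notation}

Let $F$ be a field of characteristic zero and let $P\in F[x]$ be monic and
separable of degree 5. Put $A=F[x]/(P)$, let $\theta\in A$ be the class of $x$,
and write $\Tr$ and $\Nm$ for the trace and norm of $A/F$. For $z\in A$ and a
root $e\in\bar F$ of $P$, let $z_e\in F(e)$ be the image of $z$ under
$\theta\mapsto e$.

Let $M$ be the Galois module of vectors $(m_e)\in\F_2^5$, indexed by the roots of
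$P$, with $\sum m_e=0$. We write $M(F)$ for its invariants. The pairing
$\langle m,m'\rangle=\sum m_em'_e$ on $M$ is alternating and non-degenerate. Let
$t_e\in M$ have coordinate $0$ at $e$ and $1$ elsewhere, so that
$\langle m,t_e\rangle=m_e$.

Since $\F_2^5=M\oplus\F_2$, Kummer theory identifies $H^1(F,M)$ with the group of
classes of square norm in $A^\times/A^{\times2}$. We write this group additively,
and use one letter $\alpha$ for a class, a representative in $A^\times$, and a
cocycle. The quadratic character of $\Gal(\bar F/F(e))$ defined by $\alpha_e$ is
$\sigma\mapsto\langle\alpha(\sigma),t_e\rangle$. For $z\in A^\times$, let
$[z]\in H^1(F,M)$ be the class of $\Nm(z)z$. Thus $[z]=\alpha$ if and only if
$z\in\alpha F^\times A^{\times2}$.

\subsection{Trace forms}

By Euler's identities, $\Tr(z/P'(\theta))$ is the coefficient of $\theta^4$ in
$z$ with respect to the basis $1,\theta,\dots,\theta^4$. So the Gram matrix of
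the form $\Tr(u^2/P'(\theta))$ is anti-triangular of determinant 1, and
$\Tr(zu^2/P'(\theta))$ has determinant $\Nm(z)$. This determinant formula also
holds with a monic separable quartic in place of $P$.

For $\alpha\in A^\times$ of square norm and $b\in F$, define a quadratic form on
$A$ by
\[
\Phi_{\alpha,b}(u)=\Tr\big((b-\theta)\alpha u^2/P'(\theta)\big).
\]
It is non-degenerate if $P(b)\neq0$. If $P=(x-e)P_1$ with $e\in F$, then
$A=F\times F[x]/(P_1)$, and the determinant formula for $P_1$ gives
\begin{equation}\label{decomp}
\Phi_{\alpha,b}=\big\langle (b-e)\alpha_e/P_1(e)\big\rangle\perp\Psi,
\qquad \det\Psi\equiv\alpha_eP_1(b)/P_1(e)\ \text{ modulo squares}.
\end{equation}

Call a non-degenerate form in five variables \emph{split} if it vanishes on a
subspace of dimension 2. Over a local field this holds if and only if the class
of its even Clifford algebra in $\Br(F)[2]$ is zero \cite[Chapters V, VI]{Lam05}.
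Hence a non-degenerate form in five variables over a number field is non-split at
an even number of places.

\subsection{Duality}

For a local field $F$, the cup product gives a symmetric non-degenerate pairing
$(\ ,\ )$ on $H^1(F,M)$ with values in $\F_2$ \cite[\S I.2]{Mil06}. A subspace is
\emph{Lagrangian} if it equals its orthogonal complement.

Suppose that $F$ has odd residue characteristic and that $P$ is integral with
unit discriminant. The value of a class $\alpha$ on a generator of tame inertia is
\[
\ram(\alpha)=(\val(\alpha_e)\bmod2)_e\in M.
\]
The kernel $H^1_\nr$ of $\ram$ is Lagrangian, of dimension $\dim M(F)$.

Now let $k$ be a number field. The local pairings of two classes in $H^1(k,M)$
add up to zero, by reciprocity. We also use the following standard form of
Poitou--Tate duality (\cite[Theorem I.4.10]{Mil06}, \cite[Theorem 2.3.4]{MR04}).
\begin{itemize}
\item[(PT)] Let $w$ be a place. For $v\neq w$ let $L_v\subset H^1(k_v,M)$ be
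Lagrangian, with $L_v=H^1_\nr$ for almost all $v$. Then the image of
$\{\alpha\in H^1(k,M):\loc_v\alpha\in L_v\text{ for all }v\neq w\}$ in
$H^1(k_w,M)$ is Lagrangian.
\end{itemize}

\section{Pencils of quadrics and curves of genus 2}\label{S2}

\subsection{Quartic del Pezzo surfaces}

We recall the usual normal form; see \cite{Sk10}. Let $X$ be given over $F$ by
$\Phi_1=\Phi_2=0$, and let $\beta$ be the non-degenerate bilinear form of
$\Phi_2$. Then $\Phi_1(u)=\beta(\theta u,u)$ for a self-adjoint operator
$\theta$, whose characteristic polynomial $P$ is separable because $X$ is smooth.
So $F^5$ can be identified with the $A$-module $A$, and
$\beta(u,u')=\beta(uu',1)=\Tr(\delta uu'/P'(\theta))$ for some
$\delta\in A^\times$. After scaling both forms by $\Nm(\delta)$, the norm of
$\delta$ is a square, so $\delta$ defines a class in $H^1(F,M)$. By Euler's
identities,
\begin{equation}\label{X}
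X=\{u\in\PP(A):\ \delta u^2=q(\theta)\text{ for a polynomial $q$ of degree at most }2\}.
\end{equation}

Let $F=k$ be a number field. Write $A=\prod k_i$ as a product of fields and
$\delta=(\delta_i)$, and let $I=\{i:\delta_i\notin k_i^{\times2}\}$. The Brauer
group will enter only through the following condition.
\begin{itemize}
\item[(B)] If $\emptyset\neq I'\subsetneq I$, then
$\prod_{i\in I'}\Nm_{k_i/k}(\delta_i)$ is not a square in $k$.
\end{itemize}
The next lemma is part of the known computation of $\Br(X)$; see
\cite[Chapter 3]{Wit07}.

\begin{lemma}\label{brauer}
The surfaces in Theorem A satisfy {\rm(B)}.
\end{lemma}

\begin{proof}
The condition is empty if $P$ is irreducible, so let $P=\prod(x-e_i)$ be split.
By \eqref{decomp}, the quadric $\Phi_{\delta,e_i}=0$ has rank 4 and discriminant
$\delta_i$. Its two families of planes cut out conic classes
$C_i,C'_i\in\Pic X_{\bar k}$, which Galois permutes through the character of
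$\delta_i$. Recall that $C_i+C_i'$ is the hyperplane class $h$, that $C_i^2=0$,
and that $C_i\cdot C_j=1$ for $i\neq j$.

Suppose that $I'$ violates (B), and put $D=\sum_{i\in I'}C_i$. Each Galois
element replaces an even number of the summands $C_i$ by $h-C_i$, so $D$ is
invariant modulo 2. Take $i\in I'$ and $j\in I\setminus I'$. Every invariant class
$Y$ satisfies $Y\cdot C_i=Y\cdot h/2=Y\cdot C_j$, whereas $D\cdot(C_j-C_i)=1$.
So $D$ is not congruent modulo 2 to an invariant class, and
$H^1(k,\Pic X_{\bar k})\neq0$. As $k$ is a number field, this group is the
cokernel of $\Br(k)\to\Br(X)$, a contradiction.
\end{proof}

\subsection{The associated Jacobians}

For $a\in F^\times$ and $b\in F$ with $P(b)\neq0$, let $J_{a,b}$ be the Jacobian
of the genus 2 curve
\[
y^2=a(x-b)P(x).
\]
Sending $(e,0)-(b,0)$ to $t_e$ identifies $J_{a,b}[2]$ with $M$, and the Weil
pairing with $\langle\ ,\ \rangle$. Let $\partial_a\colon J_{a,b}(F)\to H^1(F,M)$
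be the Kummer map. Denote its image by $L(a,b)$, or by $L(a)$ when $b$ is fixed.
It depends on $a$ only modulo squares.

The Kummer map is given by the following formula (\cite{Sch95}, after moving $b$
to infinity). Let $D$ be an effective divisor of degree $n$ over $F$ which avoids
$y=0$ and $x=\infty$, and let $q\in F[x]$ be a polynomial of degree $n$ whose
roots are the $x$-coordinates of the points of $D$. Then
\begin{equation}\label{kummer}
\partial_a\big(D-n(b,0)\big)=[(b-\theta)^nq(\theta)].
\end{equation}
All points of a dense open subset $J^\circ\subset J_{a,b}$ have this form with
$n=2$ and $q$ separable.

\begin{lemma}\label{toX}
If $\delta\in L(a,b)$, then $X(F)\neq\emptyset$.
\end{lemma}

\begin{proof}
(Compare \cite{BBFL07}.) The 2-covering $Y\to J_{a,b}$ of class $\delta$ has an
$F$-point. Its generic point maps to a point of $J^\circ(F(Y))$ with Kummer image
$\delta$. By \eqref{kummer} and \eqref{X}, $X$ has a point over $F(Y)$. Since $Y$
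is smooth and $X$ is proper, the Lang--Nishimura lemma gives $X(F)\neq\emptyset$.
\end{proof}

For the rest of this subsection let $F$ be a local field. Then $L(a,b)$ is
Lagrangian by Tate duality \cite[\S4]{PR12}. Since $\partial_a$ is locally
constant and $J^\circ(F)$ is dense in $J_{a,b}(F)$, we have
\begin{equation}\label{L}
L(a,b)=\left\{[q(\theta)]:\
\begin{array}{l}q\in F[x]\text{ is separable of degree 2, and}\\
a(x-b)P\text{ is an invertible square modulo }q\end{array}\right\}.
\end{equation}

\begin{lemma}\label{fromX}
If $X(F)\neq\emptyset$, there are $a\in F^\times$ and a non-empty open set
$U\subset F$ such that $P(b)\neq0$ and $\delta\in L(a,b)$ for all $b\in U$.
\end{lemma}

\begin{proof}
A general quadratic polynomial $q$ is separable and prime to $P$. The remainder
$\ell$ of $P$ modulo such a $q$ has degree 1 and is prime to $P$, because
$y=\ell(x)$ is a general secant of the curve $y=P(x)$. The morphism $X\to\PP^2$,
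$u\mapsto q$, defined by \eqref{X} is surjective, and $X(F)$ is Zariski dense. So
$\delta=[q(\theta)]$ for some $q\in F[x]$ with these properties. Write
$\ell=a(x-b_0)$. Then $a(x-b_0)P\equiv P^2$ is an invertible square modulo $q$,
and so is $a(x-b)P$ for $b$ near $b_0$. Now apply \eqref{L}.
\end{proof}

\begin{lemma}\label{line}
If $\alpha\in L(a,b)$ for some $a$, then $\Phi_{\alpha,b}$ is split.
\end{lemma}

\begin{proof}
Write $\alpha=[q(\theta)]$ as in \eqref{L}, and put $\ell=a(x-b)$. Up to a scalar
and a change of variable, $\Phi_{\alpha,b}$ is the form
$\Tr(\ell(\theta)q(\theta)u^2/P'(\theta))$. As $P/\ell$ is an invertible square
modulo $q$, we have $\ell r^2-P=qh$ with $r\neq0$, $\deg r\leq1$ and $\deg h=3$.
For $s,t\in F$ and $u=s+t\,r(\theta)/q(\theta)$ we get
\[
\ell(\theta)q(\theta)u^2=(s^2\ell q+2st\,\ell r+t^2h)(\theta).
\]
The polynomial on the right has degree at most 3. So the form vanishes on the
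span of the linearly independent elements $1$ and $r(\theta)/q(\theta)$.
\end{proof}

\subsection{Good and nodal places}

Let $F$ be a non-archimedean local field of residue characteristic at least 17,
over which $P$ is integral with unit discriminant. Fix $b\in F$. We say that $F$
is \emph{good} if $\val P(b)=0$, and \emph{nodal} if $\val P(b)=1$. The same words
apply to places of a number field. Let $\varepsilon$ denote a non-square unit and
$\pi$ a uniformiser of $F$.

For $m\in M(F)$ and $a\in F^\times$ we have
\begin{equation}\label{twist}
\partial_a(m)=\partial_1(m)+a\cup m.
\end{equation}
Indeed, if $2Q=m$ on $J_{1,b}$ and $\chi$ is the $\pm1$-valued character of $a$,
then $\partial_a(m)$ is the class of $\sigma\mapsto\chi(\sigma)\sigma Q-Q$, and
$-\sigma Q=\sigma Q+m$.

\begin{lemma}\label{good}
If $F$ is good, then $L(1)=L(\varepsilon)=H^1_\nr$ and $L(\pi)=\partial_\pi(M(F))$.
\end{lemma}

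\begin{proof}
The first assertion holds because the curves have good reduction. By
\eqref{twist}, $\ram\partial_\pi(m)=m$. So $\partial_\pi(M(F))$ has dimension
$\dim M(F)=\dim H^1_\nr=\dim L(\pi)$.
\end{proof}

If $F$ is nodal, Hensel's lemma gives a unique root $e\in F$ with $\val(b-e)=1$.
We then put
\[
H=\{\alpha\in H^1_\nr:\ \alpha_e\in F^{\times2}\}.
\]

\begin{lemma}\label{nodal}
If $F$ is nodal, then $H^\perp=\{\alpha:\ram(\alpha)\in\{0,t_e\}\}$ and
$\dim H^\perp/H=2$. The three subspaces strictly between $H$ and $H^\perp$ are
$H^1_\nr$, $L(1)$ and $L(\varepsilon)$.
\end{lemma}

\begin{proof}
The class $\nu=\pi\cup t_e$ has $\ram(\nu)=t_e$, and $(\alpha,\nu)$ is the Hilbert
symbol of $\alpha_e$ and $\pi$. So $H$ is the orthogonal complement of
$H^1_\nr\oplus\F_2\nu$, which proves the first assertion.

It follows that $[z]\in H^\perp$ if and only if the four numbers $\val(z_{e'})$,
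$e'\neq e$, have the same parity. Let $a$ be a unit, and let $(x,y)$, $y\neq0$, be
a point of the curve over a finite extension of $F^\nr$. If $x$ is not integral,
the four elements $x-e'$ have equal valuations. If $x$ is integral, they have even
valuations, because when $x\equiv e'$ all other factors of $a(x-b)P(x)$ are units.
Taking norms to $F^\nr$ and using \eqref{kummer}, we get $L(a)\subset H^\perp$.
Since $L(a)$ is Lagrangian, it contains $H$ with index 2.

Write $P=(x-e)P_1$. By Hasse's bound, the genus 1 curve $y^2=aP_1(x)$ has more
than 8 points over the residue field, so it has one with $x\neq e,\infty$ and
$y\neq0$. Lift its $x$-coordinate to $x_0\in F$. Both $aP_1(x_0)$ and
$(x_0-b)(x_0-e)$ are squares of units, so by \eqref{kummer} the class
$\eta=[(b-\theta)(x_0-\theta)]$ lies in $L(a)$. It is ramified, so
$L(a)=H\oplus\F_2\eta\neq H^1_\nr$. Modulo squares,
\[
\eta_e=P(b)P(x_0)(b-e)(x_0-e)\equiv P_1(b)P_1(x_0)\equiv aP_1(e).
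\]
The square class of $\eta_e$ depends only on $\eta+H$, so
$L(1)\neq L(\varepsilon)$.
\end{proof}

Over a completion $k_v$ of a number field we write $L_v(a)$ and $H_v$.

\begin{lemma}\label{recip}
Let $k$ be a number field, let $b\in k$ with $P(b)\neq0$, and let $w$ be a nodal
place. Suppose that $\alpha\in H^1(k,M)$ is unramified at $w$, and that for every
$v\neq w$ there is $a_v\in k_v^\times$ with $\loc_v\alpha\in L_v(a_v)$. Then
$\loc_w\alpha\in H_w$.
\end{lemma}

\begin{proof}
By Lemma \ref{line}, $\Phi_{\alpha,b}$ is split at all $v\neq w$, hence also at
$w$. Represent $\loc_w\alpha$ by a unit. In \eqref{decomp} the first coefficient is
then a uniformiser, and $\Psi$ is unimodular of determinant $\alpha_e$ modulo
squares. By Springer's theorem on complete fields \cite[\S VI.1]{Lam05}, the Witt
index of $\Phi_{\alpha,b}$ is that of the reduction of $\Psi$. So this reduction
is hyperbolic of rank 4, and $\alpha_e$ is a square.
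\end{proof}

\section{Main results}\label{S3}

\subsection{Admissible parameters}

Let $k$ be a number field and let $X$ be given by $(P,\delta)$. Let $N/k$ be the
Galois extension generated by the roots $e$ of $P$ and the $\sqrt{\delta_e}$, and
put $G=\Gal(N/k)$. By a \emph{pair} $(e,g)$ we mean a root $e$ together with an
element $g\in G$ fixing $e$ and $\sqrt{\delta_e}$. Condition (A2) below is a form
of the admissible local conditions of \cite{MS}.

\begin{definition}
An element $b\in k$ with $P(b)\neq0$ is \emph{admissible} if:
\begin{itemize}
\item[(A1)] for every place $v$ there is $a_v\in k_v^\times$ with
$\loc_v\delta\in L_v(a_v)$;
\item[(A2)] for every pair $(e,g)$ there are a nodal place $w(e,g)$, unramified in
$N$, and an extension of it to $\bar k$ at which $b\equiv e$ and the Frobenius
element is $g$.
\end{itemize}
\end{definition}

\begin{proposition}\label{param}
Suppose that $X$ is everywhere locally soluble and satisfies {\rm(B)}. Then there
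are an extension $K/k$ of odd degree at most $11$, linearly disjoint from $N$, and
an element $b\in K$ which is admissible over $K$.
\end{proposition}

\begin{proof}
We obtain $b$ as a root of a polynomial $f$ of degree 11.

\emph{Local data.} By Chebotarev's theorem, choose distinct places $v(g)$ for
$g\in G$ and $v(e,g)$ for the pairs $(e,g)$, each with an extension to $\bar k$
whose Frobenius element is $g$. We take them among the finite places of residue
characteristic at least 17 at which $P$ is integral with unit discriminant and
$\delta$ is a unit. Let $S$ consist of the chosen places and the finitely many
places which are not of this kind.

For $v=v(e,g)$ put $U_v=\{b\in k_v:\val(b-e)=1\}$. For the other $v\in S$ take
$U_v$ from Lemma \ref{fromX}. In both cases, for every $b\in U_v$ there is $a$ with
$\loc_v\delta\in L(a,b)$; in the first case this follows from Lemma \ref{nodal}.
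For finite $v\in S$, choose $f_v\in k_v[x]$ of degree 11 with 11 distinct roots in
$U_v$, and put $\xi_v=f_v(\theta)$. For archimedean $v$, choose $b_v\in U_v$ and
put $\xi_v=\theta-b_v$.

Let $s_i\in\F_2$ be the sum of the Hilbert symbols $(\xi_v,\delta_i)$ over the
places of $k_i$ above $S$. It is zero for $i\notin I$. Number the factors so that
$1\in I$ if $I\neq\emptyset$. Multiplying $f_{v(g)}$ by a uniformiser changes $s_i$
by the value at $g$ of the character of $\Nm_{k_i/k}(\delta_i)$. By (B), these
characters of $G$ are linearly independent for $i\in I\setminus\{1\}$. So we can
arrange that $s_i=0$ for all $i\neq1$.

\emph{The polynomial.} Dirichlet's theorem on primes in ray classes gives
$\xi=(\xi_i)\in A^\times$ such that $\xi$ is as close as we wish to $\xi_v$ for
finite $v\in S$, the ratio $\xi/\xi_v$ is a square for all $v\in S$, and each
$\xi_i$ generates a prime ideal $\fp_i$ of the ring of $S$-integers of $k_i$. By
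Hilbert reciprocity,
\begin{equation}\label{square}
\delta_i\text{ is a square at }\fp_i\text{ for all }i\neq1.
\end{equation}
For real $v$ write $\xi/\xi_v=r_v(\theta)^2$ with $\deg r_v\leq4$, and put
$f_v=(x-b_v)(r_v^2+P^2)$. This has degree 11, its only real root is the simple
root $b_v$, and $f_v(\theta)=\xi$.

Write $\xi=\rho(\theta)$ with $\deg\rho\leq4$. The coefficients of $\rho$ are
$S$-integers, since the discriminant of $P$ is an $S$-unit. For finite or real
$v\in S$ we have $f_v=\rho_v+Ph_v$, where $\deg h_v=6$ and $\rho_v$ is close or
equal to $\rho$. Fix a place $v_0\notin S$ which splits completely in $N$. By
strong approximation there is $h\in k[x]$ of degree 6, integral outside
$S\cup\{v_0\}$ and close to each $h_v$. Put $f=\rho+Ph$, so that $f(\theta)=\xi$.
If the approximations are close enough, $f$ has 11 distinct roots in $U_v$ for
finite $v\in S$, and for real $v$ its only real root lies in $U_v$.

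Let $b$ be a root of an irreducible factor of $f$ of odd degree, and put $K=k(b)$.
Then $P(b)\neq0$ because $\xi$ is invertible. The finite places of $S$ split
completely in $K$. The places $v(g)$ therefore show that $\Gal(NK/K)\to G$ is
onto, and the places $v(e,g)$ give (A2).

\emph{Verification of} (A1). Let $w$ be a place of $K$. If $w$ is complex or lies
above $v_0$, then $\loc_w\delta=0$. At the other places above $v\in S$ we have
$K_w=k_v$ and $b\in U_v$. So let $w$ lie outside $S\cup\{v_0\}$; then $\delta$ is
unramified at $w$. If $\val_wP(b)\leq0$, the curve has good reduction for $a=1$ or
$a=1/b$, according as $b$ is integral or not, and
$\loc_w\delta\in H^1_\nr=L_w(a)$.

If $\val_wP(b)>0$, then $b$ is congruent to a root $e\in K_w$ of $P$. The map
$\theta\mapsto e$ embeds some $k_i$ in $K_w$. It sends $\xi_i$ to $f(e)$, which is
not a unit because $f(b)=0$. So $K_w$ contains the completion $F$ of $k_i$ at
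$\fp_i$, and $K_w=F(b)$. The polynomial $f(e+x)\in F[x]$ is integral, and its
constant term is a uniformiser. By its Newton polygon, the roots of positive
valuation are those of a single Eisenstein factor. Hence $\val_w(b-e)=1$, so that
$w$ is nodal, and there is at most one such $w$ for each $i$. If $i\neq1$, then
$\loc_w\delta\in H_w\subset L_w(1)$ by \eqref{square}. At most one place remains,
and there Lemma \ref{recip} gives the same conclusion.
\end{proof}

\subsection{Proof of Theorem A}

The following result is proved in Section \ref{S4}.

\begin{theorem}\label{selmer}
Let $(P,\delta)$ satisfy {\rm(B)} over a number field $k$, with $P$ irreducible or
completely split, and let $b\in k$ be admissible. Then there is $c\in k^\times$
such that the $2$-Selmer group of $J_{c,b}$ is $\F_2\delta+\partial_c(M(k))$.
\end{theorem}

\begin{proof}[Proof of Theorem A]
Suppose that $X$ is everywhere locally soluble. Lemma \ref{brauer} and Proposition
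\ref{param} provide $K$ and $b$. As $K$ is linearly disjoint from $N$, the
hypotheses of Theorem \ref{selmer} hold over $K$. We obtain a Jacobian $J=J_{c,b}$
over $K$ such that $\delta$ is a Selmer class whose image generates $\Sha(J)[2]$.
The curve has the rational point $(b,0)$, so the Cassels--Tate pairing is
alternating, and finiteness of $\Sha(J)[2^\infty]$ implies that $\dim\Sha(J)[2]$
is even \cite[Theorem 8, Corollary 12]{PS99}. Hence $\Sha(J)[2]=0$ and
$\delta\in\partial_c(J(K))$. By Lemma \ref{toX}, $X(K)\neq\emptyset$. Finally, an
intersection of two quadrics with a point over an extension of odd degree has a
rational point, by the theorems of Amer--Brumer \cite{Am76,Br78} and Springer
\cite[\S VII.2]{Lam05}.
\end{proof}

\section{Selmer groups of quadratic twists}\label{S4}

We keep the hypotheses of Theorem \ref{selmer}.

\subsection{Twisting by id\`eles}

For an id\`ele $a=(a_v)$ of $k$, define
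\[
\Sel(a)=\{\alpha\in H^1(k,M):\ \loc_v\alpha\in L_v(a_v)\text{ for all }v\}.
\]
This group is finite, because $L_v(a_v)=H^1_\nr$ for almost all $v$. For
$c\in k^\times$, the group $\Sel(c)$ is the 2-Selmer group of $J_{c,b}$.

Let $T$ be the finite set of places $w(e,g)$ from (A2). Note that
$\loc_w\delta\in H_w$ for $w\in T$. Let $E/k$ be the largest multiquadratic
extension inside the splitting field of $P$. Call an id\`ele $a$ \emph{suitable}
if $\delta\in\Sel(a)$, the component $a_w$ is a unit for all $w\in T$, and the
Artin symbol of $a$ in $\Gal(E/k)$ is trivial.

\begin{lemma}\label{exist}
Suitable id\`eles exist.
\end{lemma}

\begin{proof}
By (A1) and Lemmas \ref{good} and \ref{nodal}, there is an id\`ele $a$ with
$\delta\in\Sel(a)$ and with $a_v=1$ for $v\in T$ and for almost all $v$. If $P$ is
split, then $E=k$ and we are done.

Let $P$ be irreducible. Fix a square root $n\in k$ of $\Nm(\delta)$. The group $G$
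acts on the set of $z\in A\otimes\bar k$ with $z^2=\delta$ and $\Nm(z)=n$, which
is a torsor under $M$ with 16 elements. A Sylow 5-subgroup $C\subset G$ has a
fixed point $z$. It is unique, since $C$ permutes the roots transitively and so
$M^C=0$. Hence the normaliser of $C$ fixes $z$. By the Frattini argument, this
normaliser maps onto the 2-group $\Gal(E/k)$. Take $g$ in it which maps to the
Artin symbol of $a$, and a place $\fp\notin T$, unramified in $N$, with $a_\fp=1$
and Frobenius element $g$. Then $\loc_\fp\delta=0$, so replacing $a_\fp$ by a
uniformiser makes $a$ suitable.
\end{proof}

At a good place $\fp$ where $P$ splits completely, we identify $H^1_\nr$ with $M$
by evaluation at Frobenius. The inverse map is $m\mapsto\varepsilon\cup m$.

\begin{lemma}\label{drop}
Let $a$ be an id\`ele, and let $\fp$ be a good place at which $a_\fp$ is a unit and
$P$ splits completely. Suppose that $\langle\ ,\ \rangle$ is not identically zero
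on $V=\loc_\fp\Sel(a)\subset M$. Then there is a uniformiser $\pi$ such that
replacing $a_\fp$ by $\pi$ lowers $\dim\Sel(a)$ by at least $2$.
\end{lemma}

\begin{proof}
Let $W\subset H^1(k_\fp,M)$ be the image of the classes which lie in $L_v(a_v)$ at
all $v\neq\fp$. Then $W$ is isotropic and $W\cap H^1_\nr=V$. For a uniformiser
$\pi$, put $V_\pi=\{m\in M:\partial_\pi(m)\in W\}$. By Lemma \ref{good}, replacing
$a_\fp$ by $\pi$ lowers $\dim\Sel(a)$ by $\dim V-\dim V_\pi$. By \eqref{twist},
\[
(\partial_\pi(m),\varepsilon\cup m')=\langle m,m'\rangle,\qquad
\partial_{\varepsilon\pi}(m')=\partial_\pi(m')+\varepsilon\cup m'.
\]
The first formula shows that $V_\pi$ lies in the orthogonal complement $V^\perp$
of $V$ in $M$. This proves the lemma if $\dim V\geq3$.

Otherwise $V$ and $V^\perp$ are non-degenerate planes, and it suffices to show
that $V_\pi$ or $V_{\varepsilon\pi}$ is zero. Suppose that $m\in V_\pi$ and
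$m'\in V_{\varepsilon\pi}$ are non-zero. As $W$ and $L_\fp(\pi)$ are isotropic,
\[
0=(\partial_\pi(m),\partial_{\varepsilon\pi}(m'))=\langle m,m'\rangle.
\]
In the non-degenerate plane $V^\perp$ over $\F_2$ this forces $m=m'$. Then
$\varepsilon\cup m=\partial_\pi(m)+\partial_{\varepsilon\pi}(m)$ lies in $W$, so
$m\in V\cap V^\perp=0$, a contradiction.
\end{proof}

\subsection{The smallest Selmer group}

\begin{proposition}\label{min}
There is a suitable id\`ele $a$ with $\Sel(a)=\F_2\delta$.
\end{proposition}

\begin{proof}
Choose a suitable $a$ for which $d=\dim\Sel(a)$ is minimal.

\emph{Step 1: going up.} Let $w\in T$, and let $a'$ be obtained from $a$ by
multiplying $a_w$ by a non-square unit. It is suitable, since
$\loc_w\delta\in H_w$ and $w$ is unramified in $E$. Let $\Sigma$ be the group of
classes which lie in $H_w^\perp$ at $w$ and in $L_v(a_v)$ at all $v\neq w$. By (PT),
$\loc_w\Sigma=W\cap H_w^\perp$ for a Lagrangian $W$. The subspace
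$(W\cap H_w^\perp)+H_w=(W+H_w)\cap H_w^\perp$ is again Lagrangian, so the image of
$\Sigma\to H_w^\perp/H_w$ is a line. Let $\Sigma_0$ be the kernel of this map.

By Lemma \ref{recip} the line is not $H^1_\nr/H_w$. By Lemma \ref{nodal} it is
therefore exactly one of $L_w(a_w)/H_w$ and $L_w(a'_w)/H_w$. So one of $\Sel(a)$
and $\Sel(a')$ is $\Sigma$ and the other is $\Sigma_0$. By minimality
$\Sel(a)=\Sigma_0$. Thus
\begin{equation}\label{up}
\loc_w\Sel(a)\subset H_w,\qquad
\Sel(a')=\Sel(a)\oplus\F_2\eta,\qquad \ram(\loc_w\eta)=t_e,
\end{equation}
for some $\eta$, where $e$ is the root congruent to $b$ at $w$.

\emph{Step 2: classes which vanish over $N$.} Every class in $H^1(k,M)$ restricts
to a homomorphism from $\Gamma_N=\Gal(\bar k/N)$ to $M$. Suppose that
$\alpha\in\Sel(a)$ restricts to zero. For each root $e$, both $\alpha_e$ and
$\delta_e$ then define quadratic characters of $\Gal(N/k(e))$. If $g$ is in the
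kernel of $\delta_e$, then $(e,g)$ is a pair, and \eqref{up} at $w(e,g)$ shows that
$g$ is in the kernel of $\alpha_e$. So $\alpha_e$ is $1$ or $\delta_e$ modulo
squares. As $\alpha$ has square norm, (B) gives $\alpha\in\F_2\delta$.

\emph{Step 3: going down.} Suppose that there is
$\alpha\in\Sel(a)\setminus\F_2\delta$. By Step 2 there are $\sigma\in\Gamma_N$ and
a root $e$ with $\langle\alpha(\sigma),t_e\rangle=1$. Take $a'$ and $\eta$ from
Step 1 for $w=w(e,1)$. Let $\tau$ lift a generator of tame inertia at the chosen
extension of $w$ to $\bar k$. Then $\tau\in\Gamma_N$, and \eqref{up} gives
$\alpha(\tau)=0$ and $\eta(\tau)=t_e$. After replacing $\sigma$ by $\sigma\tau$ if
necessary, we have
\[
\langle\alpha(\sigma),\eta(\sigma)\rangle=1.
\]
The extension of $N$ cut out by $\alpha$ and $\eta$ is Galois over $k$. Choose a
good place $\fp$, unramified in this extension, with Frobenius element $\sigma$ and
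with $a'_\fp$ a unit. Then $\fp$ splits completely in $N$, and $\loc_\fp\Sel(a')$
contains $\alpha(\sigma)$ and $\eta(\sigma)$. By Lemma \ref{drop}, changing $a'$ at
$\fp$ gives an id\`ele $a''$ with $\dim\Sel(a'')\leq(d+1)-2$. It is suitable,
because $\loc_\fp\delta=0$ and $\fp$ splits completely in $E$. This contradicts the
minimality of $d$.
\end{proof}

\subsection{From id\`eles to field elements}

\begin{proof}[Proof of Theorem \ref{selmer}]
Take $a$ from Proposition \ref{min}. Let $S$ be a finite set of places outside
which every place $v$ is good and $a_v$ is a unit. Let $k'$ be the largest
multiquadratic extension of $k$ unramified outside $S$. By class field theory, the
Artin map is an isomorphism
\begin{equation}\label{artin}
\mathbf A_k^\times\Big/k^\times\,\mathbf A_k^{\times2}\prod_{v\notin S}O_v^\times
\ \cong\ \Gal(k'/k).
\end{equation}
In the Galois group of $P$, let $\gamma$ be a 5-cycle if $P$ is irreducible, and
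the identity if $P$ is split. In both cases $M^\gamma=M(k)$. The intersection of
$k'$ with the splitting field of $P$ lies in $E$, so both $\gamma$ and the Artin
symbol of $a$ act trivially on it. Hence there is a place $\fp\notin S$ whose
Frobenius element is $\gamma$ on the splitting field of $P$, and is the Artin
symbol of $a$ on $k'$.

By \eqref{artin}, there is $c\in k^\times$ which has the square class of $a_v$ at
each $v\in S$, odd valuation at $\fp$, and even valuation at all other places. By
Lemma \ref{good} and the equality $M(k_\fp)=M(k)$,
\[
L_v(c)=L_v(a_v)\quad\text{for }v\neq\fp,\qquad
L_\fp(c)=\loc_\fp\partial_c(M(k)).
\]
So every class in $\Sel(c)$ can be changed by an element of $\partial_c(M(k))$ so
that it vanishes at $\fp$, and it then lies in $\Sel(a)=\F_2\delta$.

It remains to show that $\delta\in\Sel(c)$. At each $v\neq\fp$ the class $\delta$
lies in $L_v(c)$, so it is orthogonal there to $\partial_c(M(k))$. By reciprocity
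it is orthogonal to $\partial_c(M(k))$ at $\fp$ as well. Thus
$\loc_\fp\delta\in L_\fp(c)^\perp=L_\fp(c)$.
\end{proof}

\end{document}
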